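\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{LBC}{Lower bound conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bx}{\mathbf x}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Lower bounds for the conifold value]{Optimal lower bounds for the conifold value of toric Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conifold value of a toric Fano manifold is a distinguished eigenvalue of quantum multiplication by the first Chern class. It is not always at least $n+1$ in dimension $n$, as the counterexamples to Galkin's lower bound conjecture show. We find the true lower bound. Among toric Fano $n$-folds of Picard number two, the least conifold value is $e\log n+o(1)$. For fixed Picard number $r\ge3$ it is $e\log_{r-1}n+e+o(1)$, where $\log_{r-1}$ is the $(r-1)$-fold iterated logarithm. With no restriction on the Picard number it is less than $7$ in every dimension. We also prove a corrected form of Galkin's inequality for all toric Fano manifolds: the conifold value, and hence the spectral radius, is at least $(n+1)^R$, where $R$ is the greatest Ricci lower bound. For the conifold value this exponent is optimal.
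\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Galkin's lower bound conjecture}
Let $X$ be a Fano manifold of dimension $n\ge1$. Write $\hat c_1$ for quantum multiplication by $c_1(X)$ on the even cohomology of $X$, with all quantum parameters set to $1$, and write $\rho(X)$ for its spectral radius. For projective space $\rho(\bP^n)=n+1$. Galkin \cite{Gal} proposed that this is the extreme case. We use the formulation of \cite{HKLS}.

\begin{LBC}
Every Fano manifold $X$ of dimension $n$ satisfies $\rho(X)\ge n+1$, with equality only for $\bP^n$.
\end{LBC}

The conjecture holds for Grassmannians \cite{ESSSW}, for Lagrangian and orthogonal Grassmannians \cite{ChHa}, and for Fano complete intersections \cite{Ke}. Hu, Ke, Li and Su \cite{HKLS} showed that it fails for certain toric Fano manifolds of the form $\bP_{\bP^N}(\cO\oplus\cO(3))$. This raises the question of what should replace $n+1$.

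\subsection{The conifold value}
Suppose that $X$ is toric, and let $b_1,\dots,b_m\in\bZ^n$ be the primitive ray generators of its fan. The \emph{conifold value} of $X$ is
\[
T(X):=\min_{\bx\in(\bR_{>0})^n}f(\bx),\qquad f(\bx)=\bx^{b_1}+\dots+\bx^{b_m}.
\]
It is an eigenvalue of $\hat c_1$, so $T(X)\le\rho(X)$, and $T(\bP^n)=n+1$. Galkin, Hu, Iritani, Ke, Li and Su \cite{GHIKLS} showed that $T(X)$ can be strictly smaller than $\rho(X)$, and that $T(X)$ is always the exponential growth rate of the coefficients of the regularized quantum period of $X$. This paper treats the lower bound problem for this eigenvalue.

\begin{prob}\label{prob}
How small can the conifold value of an $n$-dimensional toric Fano manifold be?
\end{prob}

\subsection{The optimal bound in terms of dimension and Picard number}
For $n\ge r$, let $\tau(n,r)$ be the least conifold value of a toric Fano manifold of dimension $n$ and Picard number $r$. Thus $\tau(n,1)=n+1$. We write $\log_k$ and $\exp_k$ for the $k$-fold iterates of the natural logarithm and the exponential. Our main result determines $\tau(n,r)$ up to an error that tends to zero.

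\begin{thm}\label{thm:main}
Fix $r\ge2$. As $n\to\infty$,
\[
\tau(n,r)=
\begin{cases}
e\log n+o(1)&\text{if } r=2,\\
e\log_{r-1}n+e+o(1)&\text{if } r\ge3.
\end{cases}
\]
\end{thm}

In particular, only finitely many toric Fano manifolds, of all dimensions together, have both Picard number and conifold value below a given bound. Proposition \ref{prop:lower} makes this effective. The restriction on the Picard number cannot be dropped.

\begin{thm}\label{thm:seven}
For every $n\ge1$ there is a toric Fano manifold $X$ of dimension $n$ with $T(X)<7$. The coefficients $a_d$ of its regularized quantum period satisfy $0\le a_d\le7^d$ for all $d$.
\end{thm}

So no lower bound for $T(X)$ in terms of the dimension alone can tend to infinity.

For the lower bound in Theorem \ref{thm:main} we cover the rays by at most $r$ primitive collections, each of whose relations has its right-hand side in the union of the earlier ones. This is a relative version of a theorem of Batyrev \cite[Proposition 3.2]{Bat91}. It plays the role that horizontal rational curves play in the boundedness theorem of Koll\'ar, Miyaoka and Mori \cite{KMM}. For the upper bounds we use towers of projective bundles. Towers of this kind were used by Debarre \cite{Deb} to construct Fano manifolds of large degree.

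\subsection{A modification of the lower bound conjecture}
A small conifold value forces $X$ to be far from K\"ahler--Einstein. This is measured by the \emph{greatest Ricci lower bound}
\[
R(X):=\sup\{t\in[0,1]:\Ric(\omega)\ge t\omega\text{ for some K\"ahler form }\omega\in c_1(X)\}.
\]
For $0<s\le1$ put
\[
\Phi_n(s):=\Big(\frac{n+1}{s}\Big)^{\theta}\Big(\frac1{1-\theta}\Big)^{1-\theta},
\qquad\theta=\frac{ns}{n+1}.
\]

\begin{thm}\label{thm:ricci}
Let $X$ be a toric Fano manifold of dimension $n$. Then
\[
\rho(X)\ \ge\ T(X)\ \ge\ \Phi_n(R(X))\ \ge\ (n+1)^{R(X)},
\]
and $T(X)=\Phi_n(R(X))$ if and only if $X\cong\bP^n$.
\end{thm}

When $R(X)=1$ this is Galkin's inequality with its equality case. The next result shows that the bound for $T(X)$ has the correct order of growth.

\begin{thm}\label{thm:sharp}
Let $k,l$ be positive integers and $s=l/(k+l)$. There are toric Fano manifolds $Y_a$, $a\ge1$, of Picard number two and of dimensions $n_a\to\infty$, such that
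\[
\lim_{a\to\infty}R(Y_a)=s,\qquad
\limsup_{a\to\infty}\frac{T(Y_a)}{\Phi_{n_a}(R(Y_a))}\le k^{1-s}.
\]
In particular, the ratio tends to $1$ when $k=1$.
\end{thm}

\begin{remark}
All our lower bounds apply to $\rho(X)$, but the optimality statements concern $T(X)$ only. We do not determine the least spectral radius of a toric Fano $n$-fold, and we prove nothing about non-toric Fano manifolds.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} lists the known results that we use. Section \ref{sec:lower} proves the lower bound in Theorem \ref{thm:main}. Section \ref{sec:towers} proves the matching upper bound and Theorem \ref{thm:seven}. Section \ref{sec:ricci} proves Theorems \ref{thm:ricci} and \ref{thm:sharp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a toric Fano manifold of dimension $n$ with ray generators $b_1,\dots,b_m$, and $[m]=\{1,\dots,m\}$. Our general reference for toric geometry is \cite{CLS}.

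\subsection{Primitive relations}
A \emph{relation} is a vector $d\in\bR^m$ with $\sum_id_ib_i=0$. The relations form a vector space whose dimension $r=m-n$ is the Picard number of $X$.

A subset $I\subset[m]$ is a \emph{primitive collection} if the $b_i$ with $i\in I$ are not the generators of a cone of the fan, and $I$ is minimal with this property. Necessarily $|I|\ge2$. Expanding $\sum_{i\in I}b_i$ in the generators of the smallest cone containing it gives the \emph{primitive relation}
\begin{equation}\label{eq:prim}
\sum_{i\in I}b_i=\sum_{i\in[m]}c_ib_i,\qquad c_i\in\bZ_{\ge0}.
\end{equation}
Its \emph{degree} is $|I|-\sum_ic_i$. These definitions make sense for every smooth projective toric variety.

\begin{prop}[Batyrev \cite{Bat99}; see also {\cite[\S6.4]{CLS}}]\label{prop:fano}
A smooth projective toric variety is Fano if and only if all of its primitive relations have positive degree.
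\end{prop}

\subsection{The conifold value and mirror symmetry}

\begin{prop}\label{prop:mirror}
Let $f=\sum_i\bx^{b_i}$.
\begin{enumerate}
\item \textup{(\cite{Gal})} The function $f$ attains its minimum on $(\bR_{>0})^n$ at a unique point $\bx_{\rm con}$, which is a critical point of $f$.
\item \textup{(\cite{Aur}, \cite[Corollary G]{OsTy})} The eigenvalues of $\hat c_1$ are the critical values of $f$. In particular $\rho(X)\ge T(X)$.
\item \textup{(\cite{Giv}, \cite[\S5.2]{GHIKLS})} The $d$-th coefficient $a_d$ of the regularized quantum period of $X$ is the constant term of $f^d$, and $\limsup_d a_d^{1/d}=T(X)$.
\end{enumerate}
\end{prop}

Taking logarithms shows that positive numbers $z_1,\dots,z_m$ have the form $z_i=\bx^{b_i}$ exactly when $\prod_iz_i^{d_i}=1$ for every relation $d$. Therefore
\begin{equation}\label{eq:Tmin}
T(X)=\min\Big\{\sum_iz_i\ :\ z_i>0,\ \prod_iz_i^{d_i}=1\text{ for every relation }d\Big\}.
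\end{equation}
It suffices to impose the constraint for a basis of the relations.

\subsection{The greatest Ricci lower bound}
The moment polytope of $X$ is
\[
P=\{\xi\in\bR^n:\ell_i(\xi)\ge0\text{ for all }i\},\qquad\ell_i(\xi)=1+\langle\xi,b_i\rangle.
\]
Its facets are $F_i=P\cap\{\ell_i=0\}$, $i\in[m]$. Let $\beta$ be its barycenter.

\begin{prop}[C.~Li \cite{Li}]\label{prop:Li}
We have $R(X)^{-1}=\max_i\ell_i(\beta)$.
\end{prop}

\section{Lower bounds from primitive relations}\label{sec:lower}

\subsection{A filtration of the set of rays}
For $S=\emptyset$ the next lemma is Batyrev's theorem that some primitive collection sums to zero \cite[Proposition 3.2]{Bat91}.

\begin{lemma}\label{lem:relative}
Let $S\subsetneq[m]$. There is a primitive relation \eqref{eq:prim} with $I\not\subset S$ and with $c_i=0$ for all $i\notin S$.
\end{lemma}

\begin{proof}
Consider the relations $d\in\bZ_{\ge0}^m$ whose support is not contained in $S$. They exist: for $i\notin S$, the vector $-b_i$ is a nonnegative integral combination of the generators of some cone. Choose such a $d$ with $\sum_id_i$ minimal.

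The generators of a cone are linearly independent, so the support of $d$ contains a primitive collection $I$. Let $\mathbf 1_I$ be its indicator vector and let $c$ be as in \eqref{eq:prim}. Then
\[
d'=(d-\mathbf 1_I)+c
\]
is a relation in $\bZ^m_{\ge0}$, and $\sum_id_i'<\sum_id_i$ by Proposition \ref{prop:fano}. By minimality $d'$ is supported in $S$. Both summands $d-\mathbf 1_I$ and $c$ are nonnegative, so both are supported in $S$. Since $d$ is not supported in $S$, we have $I\not\subset S$.
\end{proof}

Put $S_0=\emptyset$. As long as $S_{j-1}\ne[m]$, apply Lemma \ref{lem:relative} to $S_{j-1}$, call the resulting collection $I_j$, and put $S_j=S_{j-1}\cup I_j$. We obtain a filtration
\begin{equation}\label{eq:filtration}
\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_q=[m].
\end{equation}
The primitive relation of $I_j$ is supported in $S_j$, and has coefficient $1$ on the nonempty set $B_j:=S_j\setminus S_{j-1}$. These $q$ relations are therefore linearly independent, and $q\le r$.

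\subsection{Growth along the filtration}
Write $T=T(X)$, and define the \emph{height} $h_i$ of the $i$-th ray by $\bx_{\rm con}^{b_i}=e^{-h_i}$. The heights depend linearly on the $b_i$, and $\sum_ie^{-h_i}=T$. In particular $h_i\ge-\log T$. For $1\le j\le q$ set
\[
M_j=|S_j|,\qquad H_j=\max_{i\in S_j}h_i,\qquad T_j=\sum_{i\in B_j}e^{-h_i}.
\]
We also set $M_0=H_0=0$ and
\[
E_j=M_{j-1}(H_{j-1}+\log T).
\]
The vectors indexed by $I_1$ sum to zero, and so do their heights. Hence $H_j\ge0$ for all $j$. The inequality of arithmetic and geometric means also gives $T\ge|I_1|\ge2$.

\begin{lemma}\label{lem:step}
For $1\le j\le q$ we have
\[
|B_j|\le T_je^{H_{j-1}}+E_j,\qquad H_j\le T_je^{H_{j-1}-1}+E_j.
\]
\end{lemma}

\begin{proof}
Write $H=H_{j-1}$ and $t_i=h_i-H$. The right-hand side of the primitive relation of $I_j$ involves only rays in $S_{j-1}$, and its coefficients sum to at most $|I_j|-1$. Since $H\ge0$, it follows that $\sum_{i\in I_j}h_i\le(|I_j|-1)H$. Equivalently,
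\[
H+\sum_{i\in I_j}t_i\le0.
\]
At most $M_{j-1}$ elements of $I_j$ lie outside $B_j$, and each has $t_i\ge-(H+\log T)$. Thus
\begin{equation}\label{eq:key}
H+\sum_{i\in B_j}t_i\le E_j.
\end{equation}
Summing the inequality $1\le e^{-t}+t$ over $t=t_i$, $i\in B_j$, gives
\[
|B_j|\le T_je^{H}+\sum_{i\in B_j}t_i\le T_je^H+E_j.
\]
Next fix $i_0\in B_j$. By \eqref{eq:key} and the inequality $-t\le e^{-t-1}$,
\[
h_{i_0}=H+t_{i_0}\le E_j-\sum_{i\in B_j\setminus\{i_0\}}t_i\le E_j+T_je^{H-1}.
\]
The rays in $S_{j-1}$ have height at most $H$, and $H\le E_j$. This proves the second inequality.
\end{proof}

\begin{prop}\label{prop:lower}
Let $X$ be a toric Fano manifold of dimension $n$, Picard number $r$ and conifold value $T$. Put $K=e^{T/e-1}+T^2$.
\begin{enumerate}
\item If $r=2$, then $n<eK$.
\item If $r\ge3$, then $n<\exp_{r-2}(K+2\log K)$.
\end{enumerate}
\end{prop}

\begin{proof}
For $q<j\le r$ put $S_j=[m]$, so that $B_j=\emptyset$ and $T_j=0$. Lemma \ref{lem:step} holds trivially for these $j$. In all cases $n<m=M_r$.

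Since $E_1=0$, the lemma gives $M_1\le T_1$ and $H_1\le T_1/e$. We shall use the inequality $t\le e^{t/e}$, valid for all $t\ge0$. It gives
\[
E_2\le T(T/e+\log T)\le T^2,\qquad T_2e^{H_1}\le e^{(T_2+T_1)/e}\le e^{T/e}.
\]
A second application of the lemma yields
\[
H_2\le K,\qquad M_2\le T+e^{T/e}+T^2\le eK.
\]
This proves (1).

For (2), define $K_2=K$ and $K_{j+1}=K_je^{K_j}$. Note that $K_j\ge T^2\ge4$, so $\log T\le T\le K_j/2$. Suppose that $2\le j<r$, $H_j\le K_j$ and $M_j\le eK_j$. Then $E_{j+1}\le2eK_j^2$. By Lemma \ref{lem:step}, both $H_{j+1}$ and $M_{j+1}$ are at most
\[
eK_j+\tfrac12K_je^{K_j}+2eK_j^2\le K_je^{K_j}=K_{j+1}.
\]
Here we used $e+2et\le e^t/2$ for $t\ge4$. By induction $M_r\le K_r$.

Finally put $\chi(t)=t+2\log t$. For $t\ge4$,
\[
\chi(te^t)=te^t+2t+2\log t\le t^2e^t=\exp\chi(t).
\]
Hence $K_r\le\chi(K_r)\le\exp_{r-2}\chi(K)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
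Fix $r$ and let $T=\tau(n,r)$. Proposition \ref{prop:lower} shows that $T\to\infty$ as $n\to\infty$. So $K$ and $K+2\log K$ are both $(1+o(1))e^{T/e-1}$. The proposition now reads
\[
n\le(1+o(1))e^{T/e}\quad(r=2),\qquad
\log_{r-2}n\le(1+o(1))e^{T/e-1}\quad(r\ge3).
\]
Taking logarithms gives the required bounds.
\end{proof}

\section{Towers with small conifold value}\label{sec:towers}

\subsection{The construction}
Let $k_1,\dots,k_r$ be positive integers with sum $n$. Label a basis of $\bZ^n$ as $b_{j,i}$, with $1\le j\le r$ and $1\le i\le k_j$. Put $b_{0,0}=0$, and define $b_{1,0},\dots,b_{r,0}$ recursively by
\begin{equation}\label{eq:tower}
b_{j,0}+b_{j,1}+\dots+b_{j,k_j}=k_j\,b_{j-1,0}\qquad(1\le j\le r).
\end{equation}
We call $\{b_{j,0},\dots,b_{j,k_j}\}$ the $j$-th \emph{block}. Consider the cones generated by the sets of these vectors that contain no entire block.

The first block gives the fan of $\bP^{k_1}$ in its span. Modulo this span, the other blocks give the same construction for $(k_2,\dots,k_r)$. By induction, the cones form the fan of a smooth projective toric variety $X(k_1,\dots,k_r)$, which is the projectivization of a sum of $k_1+1$ line bundles over $X(k_2,\dots,k_r)$; see \cite[\S7.3]{CLS}.

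\begin{lemma}\label{lem:tower}
The variety $X=X(k_1,\dots,k_r)$ is a toric Fano manifold of dimension $n$ and Picard number $r$. For $y_0=1$ and any $y_1,\dots,y_r>0$,
\begin{equation}\label{eq:cost}
T(X)\le\sum_{j=1}^r\Big(y_j+k_j\,y_{j-1}\,y_j^{-1/k_j}\Big).
\end{equation}
\end{lemma}

\begin{proof}
The primitive collections are the blocks, and the primitive relations are \eqref{eq:tower}. The first has degree $k_1+1$ and the others have degree $1$. So $X$ is Fano by Proposition \ref{prop:fano}. There are $n+r$ rays, and \eqref{eq:tower} is a basis of the relations.

Assign the number $y_j$ to $b_{j,0}$, and the number $y_{j-1}y_j^{-1/k_j}$ to each other vector of the $j$-th block. The product over that block is $y_{j-1}^{k_j}$. Thus the constraints in \eqref{eq:Tmin} hold, and \eqref{eq:cost} follows.
\end{proof}

\subsection{Fixed Picard number}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
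Let $n$ be large. Write $L_0=n$ and $L_i=\log_in$. We choose numbers $\eta_1,\dots,\eta_{r-1}$ below, each tending to infinity and each $O(\log n)$. Given these, put
\[
k_j=\lceil\eta_j\rceil,\quad y_j=e^{-\eta_j}\quad(1\le j<r),\qquad
k_r=n-\sum_{j<r}k_j,\quad y_r=\frac1n.
\]
Then $y_1,\dots,y_r$ tend to zero. Since $0\le k_j-\eta_j<1$ for $j<r$, we have
\[
k_jy_j^{-1/k_j}=ek_je^{-(k_j-\eta_j)/k_j}=e\eta_j+o(1)\quad(j<r).
\]
Also $k_ry_r^{-1/k_r}=(1+o(1))n$. So \eqref{eq:cost} becomes
\begin{equation}\label{eq:cost2}
\tau(n,r)\le e\eta_1+\sum_{j=2}^{r-1}e\eta_j\,y_{j-1}+(1+o(1))\,n\,y_{r-1}+o(1).
\end{equation}

If $r=2$, take $\eta_1=\log n-1$. Then $ny_1=e$, and the right-hand side of \eqref{eq:cost2} is $e\log n+o(1)$.

If $r\ge3$, take
\[
\eta_1=L_{r-1},\qquad\eta_j=L_{r-j}+L_{r-j+1}\quad(2\le j\le r-1).
\]
Then $y_1=1/L_{r-2}$, so the term with $j=2$ in \eqref{eq:cost2} tends to $e$. For $2\le j\le r-1$ we have $y_j=1/(L_{r-j-1}L_{r-j})$. Hence $\eta_jy_{j-1}\sim1/L_{r-j+1}\to0$ for $3\le j\le r-1$, and $ny_{r-1}=1/L_1\to0$. The right-hand side of \eqref{eq:cost2} is therefore $eL_{r-1}+e+o(1)$.
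\end{proof}

\subsection{Unbounded Picard number}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
For $n\le3$ take $\bP^n$. Otherwise choose $j\ge1$ with $(j+1)^2\le n<(j+2)^2$, and put $k=n-j^2$. Then $2j+1\le k\le4j+3$. We take
\[
X=X(1,3,5,\dots,2j-1,k),
\]
which has dimension $n$. In \eqref{eq:cost} choose $y_i=e^{1-2i}$ for $1\le i\le j$, and $y_{j+1}=y_j^{k/(k+1)}$.

The first $j$ summands of \eqref{eq:cost} add up to
\[
A_j=e+\sum_{i=1}^je^{1-2i}+\sum_{i=2}^j(2i-1)e^{4-2i}.
\]
These numbers increase to the limit
\[
e+\frac e{e^2-1}+\frac{3-e^{-2}}{(1-e^{-2})^2}=6.975\ldots
\]
The last summand is $(k+1)y_j^{k/(k+1)}=y_j\,te^{(2j-1)/t}$, where $t=k+1$. This expression increases with $t$ for $t\ge2j-1$. It is therefore at most
\[
C_j=(4j+4)\exp\Big(\frac{2j-1}{4j+4}+1-2j\Big).
\]
For $j\ge5$ we have $C_j\le(4j+4)e^{3/2-2j}\le24e^{-17/2}<0.01$. Direct evaluation for $j\le4$ completes the following table of upper bounds.
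\begin{center}
\begin{tabular}{cccccc}
\toprule
$j$&$1$&$2$&$3$&$4$&$\ge5$\\
\midrule
$A_j$&$3.09$&$6.14$&$6.82$&$6.95$&$6.98$\\
$C_j$&$3.34$&$0.77$&$0.15$&$0.03$&$0.01$\\
\bottomrule
\end{tabular}
\end{center}
In each case $T(X)\le A_j+C_j<7$.

The coefficients of $f^d$ are nonnegative. By Proposition \ref{prop:mirror}(3) it follows that $0\le a_d\le f(\bx_{\rm con})^d\le7^d$.
\end{proof}

\section{The conifold value and Ricci curvature}\label{sec:ricci}

\subsection{Entropy and cone volumes}
For a probability vector $p$ write $\Ent(p)=-\sum_ip_i\log p_i$. The link between entropy and the growth of quantum periods appears in \cite{CKV} for weighted projective spaces and for toric varieties of Picard number two. We need only the following inequality.

\begin{lemma}\label{lem:entropy}
If a probability vector $p\in\bR_{>0}^m$ is a relation, then $T(X)\ge e^{\Ent(p)}$.
\end{lemma}

\begin{proof}
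By the weighted inequality of arithmetic and geometric means,
\[
f(\bx)=\sum_ip_i\frac{\bx^{b_i}}{p_i}\ge\prod_i\Big(\frac{\bx^{b_i}}{p_i}\Big)^{p_i}=\prod_ip_i^{-p_i}.\qedhere
\]
\end{proof}

We apply this to the normalized volumes of the cones from the origin over the facets of $P$:
\begin{equation}\label{eq:p}
p_i=\frac{\vol_{n-1}(F_i)}{n\,|b_i|\vol_n(P)}.
\end{equation}
Lengths and volumes here are Euclidean. The cones subdivide $P$, so $\sum_ip_i=1$. The inward unit normal of $F_i$ is $b_i/|b_i|$, so the divergence theorem gives $\sum_ip_ib_i=0$. Consequently
\begin{equation}\label{eq:mean}
\sum_ip_i\,\ell_i(\beta)=1.
\end{equation}

The next lemma is a standard use of the Brunn--Minkowski inequality. For $\beta=0$ it is the simplest of the affine subspace concentration conditions of Wu \cite{Wu} and Freyer, Henk and Kipp \cite{FHK}.

\begin{lemma}\label{lem:BM}
For every $i$ we have $p_i\,\ell_i(\beta)\le1/(n+1)$.
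\end{lemma}

\begin{proof}
Let $w=\max_P\ell_i$, and put $V(t)=\vol_n(P\cap\{\ell_i\ge t\})/\vol_n(P)$ for $0\le t\le w$. By the Brunn--Minkowski inequality, $V^{1/n}$ is concave. We have $V(0)=1$, and $V'(0)=-np_i$ by \eqref{eq:p}. Comparison with the tangent line at $0$ gives $V(t)^{1/n}\le1-p_it$. In particular $w\le1/p_i$, and
\[
\ell_i(\beta)=\int_0^wV(t)\,dt\le\int_0^{1/p_i}(1-p_it)^n\,dt=\frac1{(n+1)p_i}.\qedhere
\]
\end{proof}

\subsection{The modified inequality}
For $0\le s\le1$ consider the probability vector
\[
\pi(s)=\Big(1-\frac{ns}{n+1},\frac s{n+1},\dots,\frac s{n+1}\Big)\in\bR^{n+1}.
\]
Its entries are in decreasing order, and $\Ent(\pi(s))=\log\Phi_n(s)$ for $s>0$. The function $s\mapsto\Ent(\pi(s))$ is concave, vanishes at $0$, and takes its maximum $\log(n+1)$ at $1$. It follows that
\begin{equation}\label{eq:Phi}
\Phi_n\text{ is increasing on }(0,1],\qquad\Phi_n(s)\ge(n+1)^s.
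\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ricci}]
The first inequality is Proposition \ref{prop:mirror}(2), and the third is in \eqref{eq:Phi}.

For the second, write $R=R(X)$ and number the rays so that the cone volumes \eqref{eq:p} satisfy $p_1\ge\dots\ge p_m$. Let $1\le k\le n$. In \eqref{eq:mean}, bound the first $k$ terms by Lemma \ref{lem:BM} and the remaining terms by Proposition \ref{prop:Li}. This gives
\[
1\le\frac k{n+1}+\frac1R\sum_{i>k}p_i,
\qquad\text{that is,}\qquad
\sum_{i\le k}p_i\le1-\frac{(n+1-k)R}{n+1}.
\]
The last expression is the sum of the $k$ largest entries of $\pi(R)$. Hence $\pi(R)$, extended by zeros to a vector of length $m$, majorizes $p$. Karamata's inequality for the strictly concave function $-t\log t$ gives $\Ent(p)\ge\Ent(\pi(R))$, with equality only if the two vectors coincide. Lemma \ref{lem:entropy} now yields $T(X)\ge\Phi_n(R)$.

All the $p_i$ are positive, so equality forces $m=n+1$, and then $X\cong\bP^n$. Conversely $R(\bP^n)=1$ and $T(\bP^n)=n+1=\Phi_n(1)$.
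\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $N=al+1$. Let $Y_a$ be the toric $\bP^{k+l-1}$-bundle over $\bP^{N-1}$ with ray generators $u_1,\dots,u_k$, $v_1,\dots,v_l$, $w_1,\dots,w_N$ and primitive relations
\[
\sum_{i=1}^ku_i+\sum_{i=1}^lv_i=0,\qquad\sum_{i=1}^Nw_i=a\sum_{i=1}^lv_i
\]
(see \cite[\S7.3]{CLS}). The degrees are $k+l$ and $1$, so $Y_a$ is Fano. Its dimension is $n_a=N+k+l-2$.

We first show that $R(Y_a)\ge s$. Let $\sigma(\xi)=\langle\xi,\sum_iv_i\rangle$. Restriction to the span of the $u_i$ and $v_i$ maps $P$ onto the moment simplex $\Delta$ of $\bP^{k+l-1}$, and $\sigma$ descends to $\Delta$. The fibers are simplices with volume proportional to $(N+a\sigma)^{N-1}$, where $N+a\sigma\ge1$. The barycenter of $\Delta$ is the origin, so
\[
\int_\Delta\sigma\,(N+a\sigma)^{N-1}=\int_\Delta\sigma\big((N+a\sigma)^{N-1}-N^{N-1}\big)\ge0.
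\]
Thus $\bar\sigma:=\sigma(\beta)\ge0$. Permutations within each of the three groups of rays preserve the relations, so they induce automorphisms of $P$, which fix $\beta$. Therefore
\[
\langle\beta,u_i\rangle=-\frac{\bar\sigma}k,\qquad
\langle\beta,v_i\rangle=\frac{\bar\sigma}l,\qquad
\langle\beta,w_i\rangle=\frac{a\bar\sigma}N\le\frac{\bar\sigma}l.
\]
Since $\beta\in P$, the first equality gives $\bar\sigma\le k$. Proposition \ref{prop:Li} then gives $R(Y_a)\ge(1+k/l)^{-1}=s$.

Next let $t=(N/l)^{1/(k+l)}$. Assign the number $t^l$ to each $u_i$, the number $t^{-k}$ to each $v_i$, and the number $t^{-k(N-1)/N}$ to each $w_i$. The constraints in \eqref{eq:Tmin} hold. As $t^{k/N}\to1$, we obtain
\[
T(Y_a)\le kt^l+lt^{-k}+Nt^{-k(N-1)/N}=(k+l+o(1))\,(N/l)^s.
\]
Together with the bound $T(Y_a)\ge(n_a+1)^{R(Y_a)}$ of Theorem \ref{thm:ricci}, this shows that $\limsup R(Y_a)\le s$. Hence $R(Y_a)\to s$.

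Finally, \eqref{eq:Phi} gives
\[
\Phi_{n_a}(R(Y_a))\ge\Phi_{n_a}(s)\sim\frac{N^s}{s^s(1-s)^{1-s}}=\frac{k+l}{k^{1-s}}\,(N/l)^s.
\]
Dividing the last two estimates proves the bound on the ratio. When $k=1$ the ratio tends to $1$, because it is at least $1$ by Theorem \ref{thm:ricci}.
\end{proof}

\end{document}
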